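\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Maximal spectral broadening of rogue waves of arbitrary order for Manakov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest spectral slope that a rogue wave of the Manakov equations can reach is found exactly, for every order and both signs of the nonlinearity. The minimum is taken over time and over all internal parameters of the wave. It equals one quarter of the least $L^1$ norm in an explicit family of rational functions, and the wave that attains it is constructed. In the defocusing regime the slope stays above a positive limit, which we give in closed form and prove to be sharp. In the focusing regime we obtain the minimal slope of nondegenerate second-order rogue waves, which is strictly below the fundamental one. When both eigenvalues have order $N$, the minimal slope decreases as $1/N$, with a coefficient fixed by the H\"ormander--Bernhardsson constant.
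\end{abstract}
\maketitle

\section{Introduction}

Rational solutions of integrable equations are standard models of rogue waves (RWs) in optics and hydrodynamics \cite{Peregrine,Dudley}. As a RW focuses, its Fourier spectrum widens. The wings of the spectrum decay exponentially, and their slope on a logarithmic scale measures the broadening. Such spectra have been calculated for the Peregrine solution \cite{Akh2011} and recorded in fibre experiments on scalar and vector RWs \cite{Kibler,Frisquet}.

For the Manakov equations \cite{Manakov}, Chen, Liu and Akhmediev \cite{CLA} derived the exact spectrum of the fundamental (first-order) RW with eigenvalue $\chi$. Its wings decay as $e^{-S(t)|\omega|}$, and the least value of $S(t)$ is $1/(2|\im\chi|)$. They also studied numerically the nondegenerate second-order RWs of Ref.~\cite{NRW}, with two well-separated constituents, and found the same slope. Later work has given exact spectra of vector breathers \cite{Cheng1} and of first-order RWs in other models \cite{Han,Cheng2}.

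RWs of higher order are known in determinant form \cite{OY,YY,ZHFW,DLL}. The decay of a spectrum is governed by the nearest complex singularity \cite{SSF}, but the singularities of these RWs are roots of polynomials of high degree with many free parameters. To our knowledge, it has not been determined how broad a vector RW spectrum can become at any order beyond the first.

Here we solve this problem at every order. The main result, Eq.~(\ref{main}), gives the minimal slope as the value of a finite-dimensional convex problem. We evaluate it in three cases: the defocusing regime at large order [Eq.~(\ref{defoc})], nondegenerate second-order RWs [Eq.~(\ref{S11})], and nondegenerate RWs of large order [Eq.~(\ref{SNN})]. All results are derived analytically.

\section{Exact vector RW solutions of arbitrary order}

We consider
\begin{equation}\label{man}
i\psi^{(j)}_t+\tfrac12\psi^{(j)}_{xx}+\sigma\big(|\psi^{(1)}|^2+|\psi^{(2)}|^2\big)\psi^{(j)}=0,\qquad j=1,2,
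\end{equation}
with $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). The background is $\psi_0^{(j)}=a_je^{i(\beta_jx+\kappa_jt)}$, where $a_j>0$, $\beta_1=-\beta_2=\beta>0$ and $\kappa_j=\sigma(a_1^2+a_2^2)-\beta^2/2$. The spectral parameter is
\begin{equation}\label{lam}
\lambda(\chi)=\chi-\sigma\sum_{j=1}^2\frac{a_j^2}{\chi+\beta_j}.
\end{equation}
The eigenvalues $\chi_n$ are the distinct roots of $\lambda'(\chi)=0$ in the upper half-plane $\mathbb C_+$. There are at most two. We write
\[
\langle G\rangle=\sum_n\Res_{\chi=\chi_n}G(\chi),\qquad G^\sharp(\chi)=G(\chi^*)^* .
\]

Fix integers $m_n\ge0$, at least one of them $\ge2$, and put $m=\sum m_n$ and $B(\chi)=\prod(\chi-\chi_n)^{m_n}$. Let $H$ be the span of the functions $x^ke^{-i\chi_nx}$ with $0\le k<m_n$. Equivalently, $H$ consists of the functions
\begin{equation}\label{vF}
v(x)=\langle Fe^{-i\chi x}\rangle,\qquad F=P/B,\quad \deg P<m,
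\end{equation}
with $P$ a polynomial. Let $D=i\partial_x$. If $r$ is analytic near the eigenvalues, then $r(D)$ acts on $H$ by inserting the factor $r(\chi)$ in (\ref{vF}).

Let $\mathcal A$ be the algebra of functions that, near each $\chi_n$ separately, are analytic functions of $\lambda(\chi)$. We call a subspace $V\subset H$ \emph{admissible} if $r(D)V\subset V$ for all $r\in\mathcal A$. Arrange a basis of such a $V$ in a row $f(x,0)$, and set
\[
f(x,t)=e^{-iD^2t/2}f(x,0),\qquad g_j=(D+\beta_j)^{-1}f,\qquad M=\int_{-\infty}^xf^\dagger f\,dx',\qquad \tau=\det M .
\]
The Gram matrix $M$ is positive definite. As verified in Appendix~\ref{appA},
\begin{equation}\label{sol}
\psi^{(j)}=\psi_0^{(j)}u_j,\qquad u_j=1+ifM^{-1}g_j^\dagger
\end{equation}
is a smooth solution of (\ref{man}), and
\begin{equation}\label{int}
(\ln\tau)_{xx}=\sigma\sum_ja_j^2\big(|u_j|^2-1\big).
\end{equation}
The subspace $V$ has a basis in which each element involves one eigenvalue only. The exponentials therefore cancel in (\ref{sol}). Thus $u_j$ is rational in $x$, and its poles are among the zeros of $\tau$.

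These are the determinant RWs of Refs.~\cite{OY,YY,ZHFW,DLL}, written without a choice of parameters. For simple eigenvalues and $m_n=2N_n$, the admissible subspaces give exactly the RWs of order at most $N_n$ at $\chi_n$, with all positions and internal parameters (Appendix~\ref{appA}). The fundamental RW has $(N_1,N_2)=(1,0)$, and the nondegenerate second-order RW has $(N_1,N_2)=(1,1)$. Sections~\ref{spec} and \ref{slope} also cover a double eigenvalue.

\section{Exact spectra of vector RWs}\label{spec}

By (\ref{int}), $u_j$ is bounded for real $x$, so it has a common limit $u_j^\infty$ as $x\to\pm\infty$. This constant contributes only a delta function to the spectrum. For $\omega\ne0$, Jordan's lemma gives
\begin{equation}\label{I}
\mathcal I^{(j)}(\omega,t)=\frac1{2\pi}\int_{-\infty}^{\infty}(u_j-u_j^\infty)e^{-i\omega x}dx
=-i\sgn\omega\sum_{\omega\im z<0}\Res_{x=z}\big(u_je^{-i\omega x}\big),
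\end{equation}
where $z$ runs over the zeros of $\tau(\cdot,t)$. As in Ref.~\cite{CLA}, the total spectrum is $|\mathcal I|^2=(|\mathcal I^{(1)}|^2+|\mathcal I^{(2)}|^2)/2$. Beyond the first order it may oscillate, so we define the slope through the envelope of its broader wing:
\begin{equation}
S(t)=-\limsup_{|\omega|\to\infty}\frac{\ln|\mathcal I(\omega,t)|}{|\omega|}.
\end{equation}
In decibels per unit frequency the slope is $20S/\ln10$.

In (\ref{I}), poles with a common value of $\im z$ contribute $e^{-|\omega\im z|}$ times a nonzero trigonometric sum with polynomial coefficients. Such a sum does not tend to zero. Hence $S(t)$ is the distance from the real axis to the nearest pole of $u_1$ or $u_2$.

Now continue (\ref{int}) to complex $x$, with $|u_j|^2$ replaced by $u_ju_j^\sharp$. At any zero $z$ of $\tau$ the left side has a pole, so some $u_j$ has a pole at $z$ or $z^*$. Consequently
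\begin{equation}\label{St}
S(t)=\min\{|\im z|:\ \tau(z,t)=0\}.
\end{equation}
For the fundamental RW with eigenvalue $\chi_r+i\chi_i$, the polynomial factor of $\tau$ is $(x+\chi_rt)^2+\chi_i^2t^2+1/(4\chi_i^2)$, up to translations. Then (\ref{St}) is the slope found in Ref.~\cite{CLA}.

\section{The minimal slope of the spectra}\label{slope}

Let $S_{\min}$ be the infimum of $S(t)$ over all $t$ and all admissible $V\subset H$.

Let $\mathcal L$ be the space of rational functions $\ell(\chi)$ that are real on the real axis, are $O(\chi^{-2})$ at infinity, have poles only at $\chi_n$ and $\chi_n^*$, of order at most $m_n$, and satisfy
\begin{equation}\label{rescond}
\Res_{\chi=\chi_n}\lambda^k\ell=0\qquad\text{for each $n$ and all } k\ge0 .
\end{equation}
Equivalently, $\ell=F+F^\sharp$, where $F$ is as in (\ref{vF}) and $\langle rF\rangle=0$ for all $r\in\mathcal A$. The residue theorem gives
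\begin{equation}\label{cl}
\int_{\mathbb R}\ell\,d\chi=0,\qquad c(\ell):=\lim_{\chi\to\infty}\chi^2\ell=2\re\langle\chi F\rangle .
\end{equation}

\emph{Our main result is that $S_{\min}$ is attained, and}
\begin{equation}\label{main}
S_{\min}=\frac L4,\qquad L=\min\Big\{\int_{\mathbb R}|\ell|\,d\chi:\ \ell\in\mathcal L,\ c(\ell)=1\Big\}.
\end{equation}
The set in (\ref{main}) is not empty, because $F=\frac12(\chi-\chi_n)^{-2}$ is allowed when $m_n\ge2$. Since $\mathcal L$ is finite-dimensional, a minimiser $\ell_0$ exists. We prove (\ref{main}) in the next two subsections.

\subsection{Elimination of the RW parameters}

Translations in $x$ and $t$ are functions of $D$, so they preserve admissibility. The zeros of $\tau$ come in conjugate pairs. It is therefore enough to decide for which $y>0$ some admissible $V$ has $\tau(iy,0)=0$.

Put $(v,w)=\int_{-\infty}^0v^*w\,dx$. For $v$ as in (\ref{vF}) and $\chi\in\mathbb C_+$, direct integration gives $(v,e^{-i\chi x})=iF^\sharp(\chi)$. Hence, for every $G$ analytic near the eigenvalues,
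\begin{equation}\label{quad}
(v,G(D)v)=i\langle GFF^\sharp\rangle .
\end{equation}
Every nonnegative real polynomial has the form $PP^\sharp$. Thus, as $v$ runs over the nonzero elements of $H$, the product $W=FF^\sharp$ runs over the set
\[
\mathcal W=\{p/(BB^\sharp):\ p\not\equiv0\text{ a polynomial},\ \deg p\le2m-2,\ p\ge0\text{ on }\mathbb R\}.
\]

Since $f(x+iy)=e^{yD}f(x)$, the continued Gram matrix has entries $M_{kl}(iy,0)=(e^{-yD}f_k,e^{yD}f_l)$. It is singular exactly when some nonzero $w\in V$ satisfies $(e^{-yD}w,e^{yD}w')=0$ for all $w'\in V$. Take $w'=r(D)w$ and $v=e^{-yD}w$. By (\ref{quad}), there is then a $W\in\mathcal W$ with
\begin{equation}\label{crit}
\langle e^{2y\chi}\,r\,W\rangle=0\qquad\text{for all } r\in\mathcal A .
\end{equation}
Conversely, suppose that $W=FF^\sharp\in\mathcal W$ satisfies (\ref{crit}), and define $v$ by (\ref{vF}). Then
\begin{equation}\label{Vext}
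V=\{r(D)e^{yD}v:\ r\in\mathcal A\}
\end{equation}
is admissible, and the same calculation with $w=e^{yD}v$ gives $\tau(iy,0)=0$.

Thus some RW of the family has a zero of $\tau$ at distance $y$ from the real axis if and only if (\ref{crit}) has a solution $W\in\mathcal W$. This condition is linear in $W$.

\subsection{The broadest RW}

Let $E$ be the set of real $\chi$ where $\ell_0<0$. By (\ref{cl}), it is nonempty and bounded. Up to finitely many points it is a union of intervals $(\xi_{2k-1},\xi_{2k})$, where $\xi_1<\xi_2<\cdots$ are the sign changes of $\ell_0$. We use the exponential transform familiar from the Markov moment problem \cite{KN}:
\begin{equation}
\Theta(\chi)=\prod_k\frac{\chi-\xi_{2k}}{\chi-\xi_{2k-1}},\qquad \ln\Theta(\chi)=\int_E\frac{d\xi}{\xi-\chi}.
\end{equation}
In $\mathbb C_+$ we have $0<\arg\Theta<\pi$. On the real axis, $\arg\Theta=\pi$ on $E$ and $\arg\Theta=0$ outside its closure.

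The function $\ell_0$ has finitely many zeros, so the $L^1$ norm is differentiable at $\ell_0$. Its derivative in the direction $\ell-c(\ell)\ell_0$ must vanish. This gives $\int\ell\,\sgn\ell_0=Lc(\ell)$ for all $\ell\in\mathcal L$, that is, $-2\int_E\ell=Lc(\ell)$.

For $\ell=F+F^\sharp$ we have $F(\xi)=\langle F(\chi)/(\xi-\chi)\rangle$, and hence $\int_EF=\langle F\ln\Theta\rangle$. The stationarity condition becomes
\[
\re\,\langle(L\chi+2\ln\Theta)F\rangle=0 .
\]
Replacing $F$ by $iF$ removes the real part. The residue pairing between the functions $P/B$ and analytic functions modulo $B$ is finite-dimensional and nondegenerate, and $F$ ranges over the annihilator of $\mathcal A$. Therefore
\begin{equation}\label{key}
L\chi+2\ln\Theta=r_0+O(B)
\end{equation}
near the eigenvalues, for some $r_0\in\mathcal A$.

Exponentiating (\ref{key}) gives $e^{2y\chi}=\Theta^{-\alpha}e^{2yr_0/L}+O(B)$, where $\alpha=4y/L$. The factor $e^{2yr_0/L}$ is invertible in $\mathcal A$, and the $O(B)$ term contributes no residue to (\ref{crit}). So (\ref{crit}) is equivalent to
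\begin{equation}\label{crit2}
\langle\Theta^{-\alpha}\,r\,W\rangle=0\qquad\text{for all } r\in\mathcal A .
\end{equation}

(i) Let $0<y<L/4$, so that $0<\alpha<1$. The singularities of $\Theta^{-\alpha}$ on the real axis are integrable. For any $W\in\mathcal W$,
\[
2\pi i\langle\Theta^{-\alpha}W\rangle=\int_{\mathbb R\setminus E}|\Theta|^{-\alpha}W\,d\chi+e^{-i\pi\alpha}\int_E|\Theta|^{-\alpha}W\,d\chi .
\]
The imaginary part is strictly negative, so (\ref{crit2}) fails for $r=1$. Hence $S_{\min}\ge L/4$.

(ii) Let $y=L/4$, so that $\alpha=1$, and take
\begin{equation}\label{Wext}
W=\Theta\,\ell_0 .
\end{equation}
The poles of $\Theta$ are cancelled by zeros of $\ell_0$, and the two factors have the same sign on the real axis. Thus $W\in\mathcal W$. Moreover $\langle\Theta^{-1}rW\rangle=\langle r\ell_0\rangle=0$ for all $r\in\mathcal A$, so (\ref{crit2}) holds.

This proves (\ref{main}). The RW with the broadest spectrum is obtained by factorising (\ref{Wext}) as $FF^\sharp$ and using (\ref{Vext}) with $y=L/4$. It reaches the minimal slope at $t=0$.

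\subsection{A bound at finite frequencies}

The result also controls the spectra uniformly. For each $0<s<S_{\min}$ there is a constant $C_s$, independent of $t$ and of the admissible $V\subset H$, such that
\begin{equation}
|\mathcal I^{(j)}(\omega,t)|\le C_s\,|\omega|^{-1}e^{-s|\omega|}.
\end{equation}
Indeed, the admissible subspaces form a compact, translation-invariant set. On it, $u_j(iy,0)$ is jointly continuous for $|y|\le s$. So $u_j$ is uniformly bounded in the strip $|\im x|\le s$. As a rational function of bounded degree, it has uniformly bounded variation along the lines $\im x=\pm s$. Shifting the contour in (\ref{I}) to one of these lines and integrating by parts gives the bound.

\section{Defocusing regime}

Let $\sigma=-1$. The quartic equation $\lambda'=0$ has one real root $\chi_-<-\beta$ and one real root $\chi_+>\beta$. RWs exist when the other two roots, $\chi_1$ and $\chi_1^*$, are not real \cite{Baronio}, and we assume this. Put $\lambda_\pm=\lambda(\chi_\pm)$ and $\Delta=\lambda_+-\lambda_-$. Let $S_N$ be the minimal slope over RWs of order at most $N$, so that $m_1=2N$. We show that
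\begin{equation}\label{defoc}
S_N>\frac{2\pi}{\Delta}\quad\text{for all }N,\qquad \lim_{N\to\infty}S_N=\frac{2\pi}{\Delta}.
\end{equation}

For $a_1=a_2=a$ the existence range is $0<\beta^2<2a^2$, and the limit is
\begin{equation}
S_\infty=\frac{\pi(\nu+a^2)}{(\nu+3a^2)\sqrt{\beta^2+a^2+\nu}},\qquad \nu=a\sqrt{a^2+4\beta^2}.
\end{equation}
For example, $\beta^2=3a^2/4$ gives $S_1=1/a$ and $S_\infty=6\pi/(5\sqrt{15}\,a)\approx0.973/a$. On this background, no RW of any order reduces the minimal slope of the fundamental RW by as much as $3\%$.

\subsection{The lower bound}

The function $\lambda$ decreases from $+\infty$ to $-\infty$ on $(-\beta,\beta)$. It covers $[\lambda_+,\infty)$ twice for $\chi>\beta$, and $(-\infty,\lambda_-]$ twice for $\chi<-\beta$. Since it has degree three, $\Delta>0$. Let $s_\pm\in(-\beta,\beta)$ satisfy $\lambda(s_\pm)=\lambda_\pm$. Define in $\mathbb C_+$
\[
q=\sqrt{(\lambda-\lambda_+)(\lambda-\lambda_-)}=\frac{(\chi-\chi_+)(\chi-\chi_-)}{\chi^2-\beta^2}\sqrt{(\chi-s_+)(\chi-s_-)},\qquad h_0=\chi-\frac{\lambda+q}2,
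\]
with $q\sim\chi$ at infinity. At $\chi=\pm\beta$ the residues of $q$ are negative and cancel those of $\lambda$. So $h_0$ is bounded, and continuous up to the real axis.

On the real axis $q$ is real, except between $s_+$ and $s_-$, where $q=i\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}$. Hence $-\Delta/4\le\im h_0\le0$, and the value $-\Delta/4$ is reached at exactly one real point.

Since $h_0-\chi\in\mathcal A$, the residue theorem and (\ref{cl}) give
\[
\pi=2\pi\re\langle h_0\ell_0\rangle=\int_{\mathbb R}\ell_0\,\im h_0\,d\chi<\frac\Delta4\int_E|\ell_0|\,d\chi=\frac{\Delta L}8 .
\]
By (\ref{main}), this is the inequality in (\ref{defoc}).

\subsection{Sharpness}

The sequence $S_N$ is nonincreasing, so it has a limit $S_\infty\ge2\pi/\Delta$. Put $\delta=\pi/(2S_\infty)$. At order $N$ the function $h_N=(2/L)(i\pi-\ln\Theta)$ satisfies $0<\im h_N<\delta$ in $\mathbb C_+$. By (\ref{key}), $h_N-\chi$ is even in the local coordinate $\epsilon=\sqrt{\lambda-\lambda(\chi_1)}$, up to $O(\epsilon^{2N})$.

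After subtracting real constants, a subsequence of $h_N$ converges locally uniformly to a function $h$ with $0\le\im h\le\delta$. The difference $h-h_0$ is exactly even in $\epsilon$.

The map $\lambda$ takes $\mathbb C_+$ onto
\[
\Omega=\mathbb C\setminus\big((-\infty,\lambda_-]\cup[\lambda_+,\infty)\big).
\]
To see this, note that the number of preimages in $\mathbb C_+$ is constant on each open half-plane. For large $|\lambda|$ the three roots are close to $\lambda$ and $-\beta_j+a_j^2/\lambda$. So the number is one for $\im\lambda>0$ and two for $\im\lambda<0$. By the count of real roots above, it is one on $(\lambda_-,\lambda_+)$ and zero on the rest of the real axis. In particular, $\im\lambda(\chi_1)<0$.

For $\im\lambda<0$, consider the squared difference of the values of $h-h_0$ at the two preimages. It is analytic in $\lambda$ and vanishes near $\lambda(\chi_1)$, so it vanishes identically. Therefore $h-h_0=K(\lambda)$, where $K$ is analytic in $\Omega$ and has bounded imaginary part.

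When $\lambda$ tends to a finite boundary point of $\Omega$, its preimages approach real points where $\im h_0=0$. Thus $\limsup\im K\le\delta$ there. The maximum principle for bounded harmonic functions gives $\im K\le\delta$ in $\Omega$. It follows that $\im h_0=\im h-\im K\ge-\delta$, so $\delta\ge\Delta/4$. This is $S_\infty\le2\pi/\Delta$, and (\ref{defoc}) is proved.

\section{Focusing regime}

Let $\sigma=1$ and, as in Ref.~\cite{CLA}, $a_1=a_2=a$. For $\beta\ne a/2$ there are two simple eigenvalues,
\[
\chi_1=\sqrt{\mu-\nu},\qquad \chi_2=\sqrt{\mu+\nu},\qquad \mu=\beta^2-a^2,\qquad \nu=a\sqrt{a^2-4\beta^2},
\]
with both roots taken in $\mathbb C_+$. For $\beta>a/2$, the range of the nondegenerate RWs of Refs.~\cite{CLA,NRW}, we have $\chi_2=-\chi_1^*$. For $\beta<a/2$, both are imaginary and $\im\chi_1>\im\chi_2$. The results below hold in both ranges. We write $S_{N_1,N_2}$ for the minimal slope with $m_n=2N_n$.

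\subsection{Nondegenerate second-order RWs}

With $\gamma=\beta\sqrt{\beta^2+2a^2}$, the minimal slope is given by
\begin{equation}\label{S11}
S_{1,1}^2=\max_{0<w<\gamma}\frac{w(\gamma^2+2\mu w-3w^2)}{(\gamma^2-w^2)^2}.
\end{equation}

For $m_1=m_2=2$, condition (\ref{rescond}) only says that $\ell$ has no residues. Hence the competitors in (\ref{main}) are $\ell=-R'$, where
\[
R=\frac{\chi^3+c_2\chi^2+c_1\chi+c_0}{Q},\qquad Q=\chi^4-2\mu\chi^2+\gamma^2,
\]
with real $c_k$. The norm $\int|\ell|$ is the total variation of $R$.

On the positive axis, $\chi/Q$ rises to a single maximum and then falls. Let $x_1<x_2$ be positive points where it takes a common value $1/k$. Since $R(-\infty)=R(\infty)$,
\begin{equation}\label{var}
\int|\ell|\,d\chi\ \ge\ 2\big[R(x_2)-R(x_1)+R(-x_1)-R(-x_2)\big]=\frac{4(x_2^2-x_1^2)}k
\end{equation}
for all $c_k$. The right side tends to zero at both ends of the range of $k$, so it has an interior maximum. There the ratio $(\chi^3/Q)'/(\chi/Q)'$ has the same value at $x_1$ and $x_2$. This value is positive, because $\chi/Q$ is increasing at $x_1$. Call it $-c_1$, and take $c_0=c_2=0$.

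Then $R'$ vanishes at $\pm x_1$ and $\pm x_2$. Its numerator is a cubic in $\chi^2$ with leading coefficient $-1$ and constant term $c_1\gamma^2<0$, so the third root is negative. Thus $R$ has exactly four turning points, and (\ref{var}) is an equality. We conclude that $S_{1,1}=\max(x_2^2-x_1^2)/k$.

Finally, put $s=x_1+x_2$ and $w=x_1x_2$. The factorisation
\[
Q-k\chi=(\chi^2-s\chi+w)(\chi^2+s\chi+\gamma^2/w)
\]
gives $s^2=w+\gamma^2/w+2\mu$ and $k=s(\gamma^2/w-w)$. Every $w\in(0,\gamma)$ with $s^2>4w$ occurs. Using $(x_2^2-x_1^2)^2=s^2(s^2-4w)$, we obtain (\ref{S11}).

Equality in (\ref{var}) requires four sign changes of $\ell$, whereas a competitor for a single fundamental RW has a quadratic numerator. Therefore
\begin{equation}
S_{1,1}<\min_n\frac1{2\im\chi_n}.
\end{equation}
For example, at $a=\beta=1$ the maximum in (\ref{S11}) lies at $w^2=2\sqrt3-3$, and
\[
S_{1,1}=\tfrac12(2\sqrt3-3)^{1/4}\approx0.413,\qquad S_{1,0}=12^{-1/4}\approx0.537 .
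\]
The maximal spectral width $1/S$ is about $30\%$ larger than for the fundamental RW. So the equality of slopes seen in Ref.~\cite{CLA} for well-separated constituents does not extend to all nondegenerate RWs.

\subsection{Nondegenerate RWs of large order}

The H\"ormander--Bernhardsson constant $\mathcal C=0.5409288219\ldots$ is the least constant such that $|\varphi(0)|\le\mathcal C\int_{\mathbb R}|\varphi|$ for all integrable entire functions of exponential type at most $\pi$ \cite{HB,BORS}. In Appendix~\ref{appB} we deduce from (\ref{main}) that
\begin{equation}\label{SNN}
\lim_{N\to\infty}N S_{N,N}=\frac{\pi}{4\,\mathcal C\,\eta}\approx\frac{1.4519}{\eta},\qquad
\eta=\im\lambda(\chi_1)=\im\Big(\chi_1\frac{3a^2+\nu}{a^2+\nu}\Big).
\end{equation}
The maximal spectral width thus grows linearly with the order, in contrast to (\ref{defoc}). Both $\mathcal C$ \cite{Littmann} and scalar RWs of large order \cite{BLM} have been related to Painlev\'e equations. Our derivation does not use those relations.

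\section{Conclusions}

The maximal spectral broadening, previously known for the fundamental vector RW, has been determined at every order by Eq.~(\ref{main}), together with the RW that attains it. In the defocusing regime, raising the order cannot push the slope below $2\pi/(\lambda_+-\lambda_-)$, and this limit is sharp. In the focusing regime, two interacting RWs already produce a broader spectrum than either alone, and the width grows linearly along the orders $(N,N)$. For unequal orders, and for a double eigenvalue, Eq.~(\ref{main}) remains exact, but we have not evaluated its large-order coefficient.

\appendix
\section{Exact RW solutions}\label{appA}

We use the binary Darboux transformation \cite{MS} in the following form. If $\phi$ and the entries of $f$ solve $i\phi_t+\frac12\phi_{xx}=0$, then $\tilde\phi=\phi-fM^{-1}\int_{-\infty}^xf^\dagger\phi\,dx'$ solves
\[
i\tilde\phi_t+\tfrac12\tilde\phi_{xx}+(\ln\tau)_{xx}\tilde\phi=0 .
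\]
Take $\phi_j=e^{i(\beta_jx-\beta_j^2t/2)}$. The equation $ig_{j,x}+\beta_jg_j=f$ gives
\[
\int_{-\infty}^xf^\dagger\phi_j\,dx'=-ig_j^\dagger\phi_j,\qquad (g_j^\dagger g_j)_x=i(f^\dagger g_j-g_j^\dagger f).
\]
Thus $\tilde\phi_j=u_j\phi_j$, and (\ref{man}) follows once (\ref{int}) is known.

Admissibility gives $\lambda(D)f=if_x-\sigma\sum_ja_j^2g_j=fA$ with a constant matrix $A$. Then
\[
MA-A^\dagger M=i\Big(f^\dagger f+\sigma\sum_ja_j^2g_j^\dagger g_j\Big),
\]
because both sides have the same $x$ derivative and vanish at $-\infty$. Put $p=fM^{-1}$ and $\rho=pf^\dagger=(\ln\tau)_x$. Multiplying by $p$ on the left and $p^\dagger$ on the right yields
\[
i(f_xp^\dagger+pf_x^\dagger-\rho^2)=\sigma\sum_ja_j^2\big(i|pg_j^\dagger|^2+g_jp^\dagger-pg_j^\dagger\big).
\]
The left side is $i\rho_x$, and the bracket on the right is $i(|u_j|^2-1)$. This proves (\ref{int}).

It remains to identify the order. Suppose $V$ contains the pure exponential $e^{-i\chi_nx}$. The transformation generated by this function alone is $b(D)$, with $b=(\chi-\chi_n)/(\chi-\chi_n^*)$. The corresponding Schur complement of $M$ is the Gram matrix of $b(D)V$, as differentiation in $x$ shows. Hence $V$ and the smaller admissible space $b(D)V$ give the same solution, up to the constant phases $b(-\beta_j)$. We may therefore assume that $V$ contains no pure exponential.

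At a simple eigenvalue, $\Lambda=\lambda(D)-\lambda(\chi_n)$ lowers the degree of the polynomial prefactor by exactly two. So only odd degrees can occur. The part of $V$ at $\chi_n$ then has a basis $v,\Lambda v,\dots,\Lambda^{k-1}v$, where $v$ has an arbitrary prefactor of degree $2k-1<m_n$. This is the general RW of order $k$ at $\chi_n$. For $m_n=2N_n$, the possible orders are $k\le N_n$.

\section{Derivation of the large-order law}\label{appB}

We prove (\ref{SNN}) by showing that $NL\to\pi/(\mathcal C\eta)$ for $m_1=m_2=2N$. Rescaling to entire functions is a known method for Nikolskii constants of polynomials \cite{LL}. The additional task here is to handle the constraints (\ref{rescond}). We write $n'$ for the index other than $n$, $\|\cdot\|$ for the $L^1(\mathbb R)$ norm, and $C$ for constants independent of $N$.

\subsection{The three branches}

For $\sigma=1$, the variable $z=-1/\lambda(\chi)$ makes $\mathbb C_+$ a three-sheeted cover of itself, unbranched along the boundary. Put $\lambda_n=\lambda(\chi_n)$, $\eta_n=\im\lambda_n$, $z_n=-1/\lambda_n$ and
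\[
b_n(z)=\frac{1+\lambda_nz}{1+\lambda_n^*z},\qquad\text{so that}\qquad b_n(s/N)^N\to e^{2i\eta_ns}.
\]
The points $z_1$ and $z_2$ are distinct, since $\lambda$ has degree three. The set $|b_n|<|b_{n'}|$ in $\mathbb C_+$ is a hyperbolic half-plane containing $z_n$. Inside it, cut along a geodesic ray $\Gamma_n$ from $z_n$ to a finite real point $e_n\ne0$, with $e_1\ne e_2$. Label the three inverse branches $\chi=X_k(z)$, $k=0,1,2$, so that crossing $\Gamma_n$ exchanges $X_n$ and $X_0$.

Let $k_*$ be the label of the branch with $X_{k_*}(0)=\infty$. If $\beta>a/2$, then $\eta_1=\eta_2=\eta$. Exchanging the labels $1$ and $2$ if needed, we have $k_*\in\{0,1\}$.

If $\beta<a/2$, the function $\im\lambda(i\kappa)=\kappa+2a^2\kappa/(\kappa^2+\beta^2)$ has a local maximum $\eta_2$ at $\kappa=\im\chi_2$. It then has a local minimum $\eta_1<\eta_2$ at $\kappa=\im\chi_1$. The branch coming from $\kappa=\infty$ is therefore regular at $z_2$, so $k_*=1$.

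For $\ell\in\mathcal L$, put $p_k=\ell(X_k)X_k'$. These functions are real on the real axis, are $O(z^{-2})$ at infinity, and are analytic in a fixed disc about $z=0$. The differential $(p_0+p_1+p_2)\,dz$ is rational and, by (\ref{rescond}), has no poles. Hence
\begin{equation}\label{sum}
p_0+p_1+p_2=0,\qquad \|\ell\|=\sum_k\|p_k\|\ge2\|p_{k_*}\|,\qquad c(\ell)=p_{k_*}(0).
\end{equation}
For $n=1,2$, the function $q_n=b_n^{N+1/2}p_n$, with $b_n^{1/2}(0)=1$, is bounded and analytic in $\mathbb C_+\setminus\Gamma_n$. By (\ref{sum}), its jump across $\Gamma_n$ is
\begin{equation}\label{jump}
q_{n+}-q_{n-}=J_n:=-\,b_{n+}^{N+1/2}\,b_{n'}^{-N-1/2}\,q_{n'} .
\end{equation}
By dominated convergence, $\varepsilon_N=\sum_n\int_{\Gamma_n}|b_n/b_{n'}|^{N+1/2}|dz|\to0$.

\subsection{Lower bound}

Put $d(z)=(z-e_1)(z-e_2)/(z+i)^2$. Cauchy's formula gives
\begin{equation}\label{cauchy}
2\pi i\,d(z)q_n(z)=\int_{\mathbb R}\frac{d(\zeta)q_n(\zeta)}{\zeta-z}\,d\zeta+\int_{\Gamma_n}\frac{d(\zeta)J_n(\zeta)}{\zeta-z}\,d\zeta .
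\end{equation}
Let $Y=\max_n\sup_{\Gamma_{n'}}|d\,q_n|$. For real $\zeta$ and $z$ on a cut we have $|d(\zeta)|\le C|\zeta-z|$, since the cuts meet the axis at right angles. The cuts are also a positive distance apart. So (\ref{cauchy}) gives $Y\le C\|\ell\|+C\varepsilon_NY$, and $Y\le C\|\ell\|$ for large $N$. A second use of (\ref{cauchy}) gives $|q_n(z)|\le C\|\ell\|/\im z$ near $z=0$.

Take any sequence $\ell\in\mathcal L$ with bounded norms, and set $P_k(s)=p_k(s/N)/N$. By the last estimate and reflection,
\[
|P_n(s)|\le Ce^{2\eta_n|\im s|}/|\im s|
\]
on each compact set for large $N$, with $C$ independent of the set. The sub-mean-value inequality for $\ln|P_n|$ on unit discs removes the denominator. Thus the $P_k$ form normal families. Every limit of $P_n$, $n=1,2$, is entire of exponential type at most $2\eta_n$.

The case $k_*=0$ occurs only when $\eta_1=\eta_2$, so every limit $P$ of $P_{k_*}$ has type at most $2\eta$. Now choose $\ell=\ell_0/L$. By (\ref{sum}) and Fatou's lemma, $\|P\|\le1/2$. Along the subsequence,
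\[
\frac1{NL}\to P(0)\le\frac{2\eta}\pi\,\mathcal C\,\|P\|\le\frac{\mathcal C\eta}\pi .
\]
Hence $\liminf NL\ge\pi/(\mathcal C\eta)$.

\subsection{Upper bound}

Let $\varphi$ be a real Schwartz function of exponential type at most $2\eta$ with $\varphi(0)=1$. The infimum of $\|\varphi\|$ over such functions is $\pi/(2\mathcal C\eta)$. To approach it, dilate the extremal function slightly and multiply it by a Schwartz function of small type, with modulus at most one and value one at the origin.

In the closed upper half-plane, $q^0(z)=Ne^{2i\eta Nz}\varphi(Nz)$ is $O(N(1+N|z|)^{-j})$ for every $j$. Consider the equations
\begin{equation}\label{inteq}
q_n(z)=\delta_{n1}q^0(z)+\frac1{2\pi i}\int_{\Gamma_n}\frac{\zeta+i}{z+i}\,\frac{J_n(\zeta)}{\zeta-z}\,d\zeta,\qquad n=1,2,
\end{equation}
with $J_n$ as in (\ref{jump}). For the restrictions of $q_n$ to $\Gamma_{n'}$, the integral operator has norm $O(\varepsilon_N)$ in the supremum norm. So for large $N$ there is a solution, and these restrictions are $O(N^{-j})$ for every $j$. The integrals in (\ref{inteq}) are bounded near $z_n$. On the real axis they are at most $O(N^{-j})$ times a fixed function that is logarithmic at $e_n$ and $O(z^{-2})$ at infinity.

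Put $\tilde p_n=b_n^{-N-1/2}q_n$ and $\tilde p_0=-\tilde p_1-\tilde p_2$. By (\ref{jump}), the three differentials $\tilde p_k\,dz$ join into one meromorphic differential $\tilde\ell\,d\chi$ on $\mathbb C_+$. Its only poles are at the $\chi_n$, with order at most $2N$. It satisfies (\ref{rescond}), because $\tilde p_0+\tilde p_n=-\tilde p_{n'}$ is regular at $z_n$. Let $\ell\in\mathcal L$ have the same principal parts.

We measure differentials on the real $\chi$ axis by the $L^2$ norm of their density in the angle $\theta=2\arctan\chi$. Let $\Phi$ be the real differential equal to $N\varphi(Nz)\,dz$ on branch $1$, to its negative on branch $0$, and to zero on branch $2$. For small real $z$,
\[
b_1^{-N-1/2}e^{2i\eta Nz}=1+O(|z|+Nz^2).
\]
Therefore $\tilde\ell\,d\chi-\Phi\to0$ in this norm.

The differential $(\tilde\ell-\ell)\,d\chi$ is holomorphic in $\mathbb C_+$, with at most logarithmic singularities on the boundary. Its density contains only positive harmonics in $\theta$, so its real and imaginary parts have equal norms. The imaginary part tends to zero, since $\ell$ and $\Phi$ are real. Hence $\ell\,d\chi-\Phi\to0$ in $L^2(d\theta)$, and so in $L^1$.

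It follows that $\|\ell\|\to2\|\varphi\|$, and that the rescaled function $P_{k_*}$ of $\ell$ tends to $\pm\varphi$ in $L^1$. By the normality proved above, the convergence is also locally uniform. Thus $|c(\ell)|/N\to1$, and $\limsup NL\le2\|\varphi\|$. Taking the infimum over $\varphi$ gives $NL\to\pi/(\mathcal C\eta)$. With (\ref{main}), this proves (\ref{SNN}).

\end{document}
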